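\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Har}{C_{\mathrm{har}}}
\newcommand{\Dh}{\widehat{D}^\times}
\newcommand{\Bh}{\widehat{B}^\times}
\newcommand{\Uu}{\underline{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
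\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Jacquet--Langlands for Drinfeld modular forms]{A Jacquet--Langlands isomorphism for Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Jacquet--Langlands correspondence for modular forms with values in characteristic $p$. For every quaternion algebra over $\FF_q(\theta)$, every level prime to its discriminant and every weight $k\geq 3$, the space of quaternionic modular forms is isomorphic, as a Hecke module, to an explicit new subquotient of a space of Drinfeld cusp forms. No semisimplification is needed. In particular, the Hecke operators on the new quotient at a prime are given by Brandt matrices, and in infinitely many weights they are self-adjoint for a non-degenerate bilinear form.
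\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical theorem of Eichler \cite{Ei} says that the Hecke operators on elliptic newforms of prime level can be computed without modular forms. They are given by the Brandt matrices of a definite quaternion algebra, which act on polynomial-valued functions on a finite set of ideal classes. Jacquet and Langlands \cite{JL} extended this to all quaternion algebras over all global fields. Their theorem covers function fields, but it concerns automorphic forms with \emph{complex} values.

Over $K:=\FF_q(\theta)$ there is a second theory of modular forms, going back to Goss \cite{Go}, in which the values lie in the completion $\CC_\infty$ of an algebraic closure of $K_\infty:=\FF_q((\theta^{-1}))$. A \emph{Drinfeld modular form} of weight $k$ and type $m$ is a rigid analytic function on $\Omega:=\CC_\infty\setminus K_\infty$, regular at the cusps, such that
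$$f\left(\frac{az+b}{cz+d}\right)=(ad-bc)^{-m}(cz+d)^kf(z)$$
for all matrices in a congruence subgroup of $\GL_2(\FF_q[\theta])$. The same equation makes sense for the unit group of an order in a quaternion algebra split at infinity, and Brandt matrices make sense for an algebra ramified at infinity. It is natural to ask whether the resulting Hecke modules are related as they are in the complex theory.

In weight two, part of the answer is known. Double cusp forms of weight two are related to reductions modulo $p$ of integer-valued automorphic forms (Gekeler and Reversat \cite{GR}), so that \cite{JL} gives information on their eigenvalues. The corresponding isogenies of Jacobians were studied by Papikian \cite{Pa}. To our knowledge, no correspondence was known in higher weight. The usual argument does not apply, for two reasons. In characteristic $p$, traces only detect multiplicities modulo $p$. Moreover, Hecke operators on Drinfeld cusp forms need not be diagonalizable (Li and Meemark \cite{LM}), so even their characteristic polynomials would not determine the modules.

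In this paper we prove the correspondence, as an isomorphism of Hecke modules. Let $\df=\pf_1\cdots\pf_s$ be the product of the finite primes at which a quaternion algebra ramifies, and let $S^{\df}_{k,m}(U)$ be its space of modular forms of a level $U$ prime to $\df$. Let $S^1_{k,m}(U[\df])$ be the space of Drinfeld cusp forms of level $U$ away from $\df$ and of level $\Gamma_0(\df)$ at $\df$. Write $Q_\pf$ for the quotient by the $\pf$-old forms, and $N_\pf$ for the common kernel of the two trace maps at $\pf$. Our main result, Theorem \ref{main}, states that for all $k\geq 3$
$$S^{\df}_{k,m}(U)\;\cong\;\cdots N_{\pf_4}Q_{\pf_3}N_{\pf_2}Q_{\pf_1}\,S^1_{k,m}(U[\df]).$$
This also holds for $k=2$ if $s\leq 2$. Over the complex numbers $Q_\pf$ and $N_\pf$ are interchangeable. Here they are not, and the statement becomes false if one simply divides by all the old forms (Remark \ref{alternation}).

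After some preliminaries in \S\ref{tools}, we introduce the spaces of forms in \S\ref{forms}. In \S\ref{weights} we show that the forms of all weights can be recovered from one smooth representation over $\FF_p$, made of harmonic cocycles of weight two and arbitrary level.

The central step is in \S\ref{curves}. There we identify this representation with the space of differentials fixed by the Cartier operator on a tower of modular curves. Such a differential is algebraic over $K$, and its residues along annuli lie in $\FF_p$ at \emph{every} place of $K$. Its residues at infinity give an automorphic form on one quaternion algebra, and its residues at a finite prime give an automorphic form on another. The curves and their reductions are used as in Ribet's work on Shimura curves \cite{Ri}. The closest precedent for the passage to infinite level is Newton's $p$-adic correspondence over $\mathbb{Q}$ \cite{Ne}. We use neither a trace formula nor the complex correspondence.

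In \S\ref{correspondence} we prove the main theorem. We deduce an identity of characteristic polynomials (Corollary \ref{charpoly}) and, in suitable weights, a substitute for the Petersson product (Corollary \ref{petersson}).

We work throughout with $\FF_q[\theta]$ and in rank two. Both uniformization theorems of \S\ref{curves} are available in higher rank, which leads to the following question.

\begin{problem}
Extend Theorem \ref{main} to Drinfeld modular forms of rank $r>2$ and central simple algebras of dimension $r^2$.
\end{problem}

\section{Basic tools}\label{tools}

We set $A:=\FF_q[\theta]$ and denote by $p$ the characteristic. A \emph{prime} is a monic irreducible element of $A$. For a place $v$ of $K$, we write $\CC_v$ for the completion of an algebraic closure of $K_v$. We fix integers $k\geq2$ and $m$.

\subsection{Residues and harmonic cocycles}

\subsubsection{The coefficient module}
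For an $\FF_p$-algebra $R$, let $V(R)$ be the dual of the $R$-module of homogeneous polynomials $P(X,Y)$ of degree $k-2$. It is free of rank $k-1$. An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\GL_2(R)$ acts on it by
$$(\gamma v)(P):=\det(\gamma)^{1-m}\,v\big(P(aX+bY,cX+dY)\big).$$
For $(k,m)=(2,1)$ this is the trivial representation.

\subsubsection{Residues along annuli}
Let $\omega=\sum_{i\in\ZZ}a_ix^i\,dx$ be a holomorphic differential on an oriented open annulus over $\CC_v$. Its residue $\Res\omega:=a_{-1}$ does not depend on the oriented coordinate $x$; see \cite[Chapter 2]{FP}. The Cartier operator is given by $\Car\omega=\sum_i a_{pi-1}^{1/p}x^{i-1}dx$, so that
\begin{equation}\label{cartier}
\Res(\Car\omega)=(\Res\omega)^{1/p}.
\end{equation}
We also have, for every holomorphic function $h$ on the annulus,
\begin{equation}\label{disc}
\Res(h^i\,dh)=0\qquad(i\geq0).
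\end{equation}
Indeed, for a Laurent polynomial $h$ this is a polynomial identity with integer coefficients, which is clear in characteristic zero. The general case follows by continuity. Thus the pull-back of a holomorphic differential on an open disc has residue zero.

\subsubsection{Harmonic cocycles}
Let $\Omega_v:=\CC_v\setminus K_v$, and let $\Tcal_v$ be the Bruhat--Tits tree of $\GL_2(K_v)$. A \emph{harmonic cocycle} with values in an abelian group $W$ is a $W$-valued function on the oriented edges of $\Tcal_v$ which changes sign when an edge is reversed, and whose sum over the edges with any given origin is zero. These functions form a group $\Har(\Tcal_v,W)$. A group acting on $\Tcal_v$ and on $W$ acts on it by $(\gamma c)(e)=\gamma\,c(\gamma^{-1}e)$.

Each oriented edge $e$ corresponds to an oriented annulus in $\Omega_v$. To a holomorphic function $f$ on $\Omega_v$ one attaches $\Res(f)\in\Har(\Tcal_v,V(\CC_v))$, defined by
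$$\Res(f)(e)(P):=\Res_e\big(P(z,1)f(z)\,dz\big).$$
With $(f|\gamma)(z):=\det(\gamma)^m(cz+d)^{-k}f(\gamma z)$, a change of variable gives
\begin{equation}\label{equivariance}
\Res(f)=\gamma\Res(f|\gamma),\qquad \gamma\in\GL_2(K_v).
\end{equation}

The following result is due to Teitelbaum \cite[Theorem 16]{Te}; see also \cite[\S5]{Bo}.

\begin{theorem}\label{teitelbaum}
For every congruence subgroup $\Gamma$ of $\GL_2(K)$, the map $\Res$ is an isomorphism from the space $S_{k,m}(\Gamma)$ of Drinfeld cusp forms onto $\Har(\Tcal_\infty,V(\CC_\infty))^\Gamma$.
\end{theorem}

\subsubsection{Cocompact groups}
We need the same statement for Schottky groups. It is well known in characteristic zero (see de Shalit \cite{dS}), and we include a proof in our setting.

\begin{lemma}\label{schottky}
Let $\Gamma\subset\SL_2(K_v)$ act freely on $\Tcal_v$ with finite quotient, and let $g$ be the genus of $\Gamma\backslash\Omega_v$.

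1. The map $\Res$ is an isomorphism from the space of holomorphic $f$ with $f|\gamma=f$ for all $\gamma\in\Gamma$ onto $\Har(\Tcal_v,V(\CC_v))^\Gamma$. The common dimension is $g$ if $k=2$, and $(k-1)(g-1)$ if $k\geq3$.

2. If $k\geq3$, summation over the edges with a given origin maps the alternating equivariant $V(\CC_v)$-valued functions on edges onto the equivariant functions on vertices.
\end{lemma}

\begin{proof}
The graph $\Gamma\backslash\Tcal_v$ has $g-1$ more edges than vertices, and $\Gamma$ is free of rank $g\geq2$. The cokernel of the map in 2 is the space of coinvariants $V(\CC_v)_\Gamma$, which is dual to the space of $\Gamma$-invariant polynomials of degree $k-2$. If $k\geq3$, the zeros of a non-zero invariant polynomial would form a finite non-empty $\Gamma$-stable subset of $\mathbb{P}^1(\CC_v)$. Then $\Gamma$ would have a solvable subgroup of finite index, which is absurd. This proves 2, and shows that the space of cocycles has the stated dimension.

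The invariant functions $f$ are the sections of a line bundle of degree $k(g-1)$, which is the canonical bundle if $k=2$. By Riemann--Roch, they form a space of the same dimension. It remains to show that $\Res(f)=0$ implies $f=0$.

Let $|z|_i$ be the distance from $z$ to $K_v$. The function $|f(z)|\,|z|_i^{k/2}$ is $\Gamma$-invariant, hence bounded by a constant $C$. For $r\in|K_v^\times|$ with $r<1$, consider the affinoid $\{|z|\leq r^{-1},\ |z|_i\geq r\}$. It is a closed disc with finitely many open discs $|z-a|<r$, $a\in K_v$, removed. The Mittag-Leffler decomposition of $f$ on it reads
$$f=f_\infty+\sum_af_a,\qquad f_a=\sum_{j\geq1}c_{a,j}(z-a)^{-j},\qquad |c_{a,j}|\,r^{-j}\leq Cr^{-k/2},$$
with $f_\infty$ holomorphic on $|z|\leq r^{-1}$. Up to sign, $c_{a,j}$ is the residue of $(z-a)^{j-1}f\,dz$ along an edge. It therefore vanishes for $j\leq k-1$, and
$$|f_a(z)|\leq Cr^{k/2}|z|_i^{-k}$$
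on the affinoid. The maximum of $|f_\infty|$ is attained at a point with $|z|=|z|_i=r^{-1}$, so it is at most $Cr^{k/2}$. Fixing $z$ and letting $r$ tend to $0$, we obtain $f(z)=0$.
\end{proof}

\subsection{Quaternion algebras and levels}\label{levels}
Let $\df\in A$ be monic and squarefree. We call $\df$ \emph{even} or \emph{odd} according to the number of its prime factors. Let $D=D_\df$ be the quaternion algebra over $K$ whose finite ramified places are the primes dividing $\df$. It is split at infinity if and only if $\df$ is even, and in that case we fix an isomorphism $D\otimes K_\infty\cong\Mat_2(K_\infty)$. Every quaternion algebra over $K$ is of this form, and $D_1=\Mat_2(K)$.

Let $\Ade$ be the ring of finite adeles, and $\Ade^\df$ its part away from $\df$. We fix a maximal order $\Ocal\subset D$ and isomorphisms $\Ocal_\lf\cong\Mat_2(A_\lf)$ for the primes $\lf\nmid\df$. Then
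$$\Dh:=(D\otimes\Ade)^\times=G^\df\times\prod_{\pf\mid\df}D_\pf^\times,\qquad G^\df:=\GL_2(\Ade^\df).$$
For a compact open subgroup $U$ of $G^\df$ and for $g\in\Dh$, we set
$$\Uu:=U\times\prod_{\pf\mid\df}\Ocal_\pf^\times,\qquad \Gamma_g:=D^\times\cap g\Uu g^{-1}.$$
The set $D^\times\backslash\Dh/\Uu$ is finite. The group $\Gamma_g$ is finite if $\df$ is odd. If $\df\neq1$ is even, it acts on $\Tcal_\infty$ with finite stabilizers and finite quotient. If $\df\neq1$, then $D$ is a division algebra, so $\Gamma_g$ has no element of order $p$.

A \emph{level} in $G^\df$ is an open subgroup of $\prod_{\lf\nmid\df}\GL_2(A_\lf)$. It is \emph{principal} if it is the kernel $U(\nf)$ of the reduction modulo a non-constant $\nf$ prime to $\df$, and \emph{small} if it is contained in a principal level. For small $U$, the group $\Gamma_g$ consists of elements of reduced norm $1$ and has no non-trivial element of finite order prime to $p$. Indeed, the reduced norms, and the reduced traces of elements of finite order, lie in $\FF_q$, and are thus determined by their classes modulo $\nf$.

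\section{Quaternionic modular forms}\label{forms}

\subsection{The Hecke modules}

\begin{definition}
Let $U\subset G^\df$ be compact and open.

1. If $\df$ is even, $S^\df_{k,m}(U)$ is the space of maps $g\mapsto f_g$ from $\Dh/\Uu$ to the holomorphic functions on $\Omega$ such that $f_{\gamma g}|\gamma=f_g$ for all $\gamma\in D^\times$. If $\df=1$, we also require each $f_g$ to be a cusp form for $\Gamma_g$.

2. If $\df$ is odd, we fix an isomorphism $D\otimes\CC_\infty\cong\Mat_2(\CC_\infty)$. Then $S^\df_{k,m}(U)$ is the space of maps $\varphi:\Dh/\Uu\to V(\CC_\infty)$ such that $\varphi(\gamma g)=\gamma\varphi(g)$ for all $\gamma\in D^\times$.
\end{definition}

The \emph{Hecke algebra} $\Hcal(U)$ is spanned by the double cosets $[UhU]$ with $h\in G^\df$. It acts on right $U$-invariant maps by
$$([UhU]\varphi)(g):=\sum_{h'\in UhU/U}\varphi(gh').$$
It includes the operators at the primes dividing the level, and it need not be commutative. For odd $\df$, the matrices of these operators are the \emph{Brandt matrices}. We write $T_\lf$ for the double coset of $\operatorname{diag}(\lf,1)\in\GL_2(K_\lf)$.

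If $U_0(\nf)$ is the level of the matrices which are upper triangular modulo $\nf$, then $S^1_{k,m}(U_0(\nf))=S_{k,m}(\Gamma_0(\nf))$. For $\lf\nmid\nf$, the Hecke operator in Goss' normalization is $\lf^mT_\lf$.

\subsection{Changing the field of coefficients}
Let $E$ be an extension of $K$, together with an isomorphism $D\otimes E\cong\Mat_2(E)$. We denote by $M^\df(U,E)$ the $\Hcal(U)$-module of $D^\times$-equivariant maps
$$\Dh/\Uu\longrightarrow\begin{cases}\Har(\Tcal_\infty,V(E))&\text{if $\df$ is even,}\\ V(E)&\text{if $\df$ is odd.}\end{cases}$$
By the Skolem--Noether theorem, its isomorphism class does not depend on the splitting over $E$.

\begin{lemma}\label{basic}
1. The space $M^\df(U,E)$ has finite dimension, and its formation commutes with extension of $E$.

2. We have $S^\df_{k,m}(U)\cong M^\df(U,\CC_\infty)$ as $\Hcal(U)$-modules.

3. If $\df=1$ and $U$ is small, the dimension of $M^1(U,E)$ is $k-1$ times a number which depends only on $U$.

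4. If $\df$ is odd and $U'$ is open and normal in $U$, then $M^\df(U',E)$ is a projective $E[U/U']$-module.
\end{lemma}

\begin{proof}
For $\df\neq1$, the space $M^\df(U,E)$ is defined by finitely many linear equations in finitely many unknowns, which gives 1.

Let $\df=1$. After conjugation we may assume that $U\subset\GL_2(\widehat A)$. As $\GL_2(\Ade)=\GL_2(K)\GL_2(\widehat A)$, we have
$$M^1(U,E)=\Har(\Tcal_\infty,W)^{\GL_2(A)},\qquad W:=\Fun\big(\GL_2(\widehat A)/U,V(E)\big).$$
The group $\GL_2(A)$ has a half-line $v_0,v_1,\dots$ as a fundamental domain in $\Tcal_\infty$ \cite[II.1.6]{Se}. The stabilizer of $v_0$ is $G_0:=\GL_2(\FF_q)$, and that of the edge $v_0v_1$ is a Borel subgroup $B_0$ of $G_0$. For $i\geq1$, the stabilizer of $v_i$ fixes $v_{i+1}$ and permutes the other neighbours of $v_i$ transitively. Harmonicity at $v_i$ therefore says that the value on $v_iv_{i+1}$ is the sum of $q$ translates of the value on $v_{i-1}v_i$. Hence evaluation on $v_0v_1$ gives
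\begin{equation}\label{halfline}
M^1(U,E)\cong\Big\{w\in W^{B_0}:\sum_{\gamma\in G_0/B_0}\gamma w=0\Big\}.
\end{equation}
This proves 1. If $U$ is small, $G_0$ acts freely on $\GL_2(\widehat A)/U$. Then $W$ is free over $E[G_0]$, and \eqref{halfline} has dimension $q\dim W/|G_0|$. This proves 3.

For odd $\df$, assertion 2 is the definition. For even $\df$, the map $(f_g)\mapsto(\Res f_g)$ is well defined by \eqref{equivariance}, and it commutes with right translations. It is bijective at small level, by Theorem \ref{teitelbaum} and Lemma \ref{schottky}. The general case follows by taking invariants.

Finally, for odd $\df$ we have
$$M^\df(U',E)=\bigoplus_{g\in D^\times\backslash\Dh/\Uu}\Fun\big(g\Uu/\Uu',V(E)\big)^{\Gamma_g}.$$
The groups $\Gamma_g$ have order prime to $p$, so this is a direct summand of a free $E[U/U']$-module.
\end{proof}

\subsection{Old forms and new forms}\label{oldnew}
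Let $\pf\nmid\df$ be a prime. In $\GL_2(K_\pf)$, we consider the subgroups
$$J_0:=\GL_2(A_\pf),\qquad J_1:=\left(\begin{smallmatrix}1&0\\0&\pf\end{smallmatrix}\right)J_0\left(\begin{smallmatrix}1&0\\0&\pf\end{smallmatrix}\right)^{-1},\qquad I=I_\pf:=J_0\cap J_1.$$
The trace maps $e_i:=\sum_{h\in J_i/I}h$, for $i=0,1$, act on the $I$-invariants $M$ of any representation of $\GL_2(K_\pf)$ in characteristic $p$. Since $[J_i:I]=q^{\deg\pf}+1\equiv1\pmod p$, the operator $e_i$ is a projection onto the $J_i$-invariants.

\begin{definition}
For a module $M$ on which $e_0$ and $e_1$ act, the \emph{$\pf$-new quotient} and the \emph{$\pf$-new subspace} are
$$Q_\pf M:=M/(e_0M+e_1M),\qquad N_\pf M:=\ker e_0\cap\ker e_1.$$
\end{definition}

The second notion is the one used by Bandini and Valentino \cite{BV}. If $U$ is a level in $G^{\df\pf}$ and $M=M^\df(UI,E)$, then $Q_\pf M$ and $N_\pf M$ are $\Hcal(U)$-modules. So are $e_0M=M^\df(UJ_0,E)$ and $e_1M=M^\df(UJ_1,E)$, and these two are isomorphic by right translation.

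\section{Recovering the weight from the level}\label{weights}

\subsection{Forms with values in \texorpdfstring{$\FF_p$}{Fp}}
In the definition of $M^\df(U,E)$, let us replace $V(E)$ by the trivial module $\FF_p$ and take the union over all $U$. We obtain a smooth representation of $G^\df$ over $\FF_p$, which we denote by $\Pi_\df$. It depends neither on $k$ nor on $m$.

We now trade the weight for a level $\lf^n$, as in Emerton's completed cohomology \cite{Em}. For Drinfeld modular forms, reductions of the standard representation modulo prime powers also appear in \cite[\S4]{PP}.

Let $U$ be a level, and let $\lf$ be a prime such that $\GL_2(A_\lf)\subset U$. The group $U$ acts on $V(A/\lf^n)$ through its component at $\lf$. For a smooth $\FF_p$-representation $\Pi$ of the ambient adelic group, we set
$$\Phi_U(\Pi):=K_\lf\otimes_{A_\lf}\varprojlim_n\big(\Pi\otimes_{\FF_p}V(A/\lf^n)\big)^U.$$
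The functor $\Phi_U$ is left exact. The double cosets $[UhU]$ with $h_\lf=1$ act on it through $\Pi$; we call them the operators \emph{away from $\lf$}.

\begin{lemma}\label{recover}
There is an isomorphism $\Phi_U(\Pi_\df)\cong M^\df(U,K_\lf)$. It commutes with the operators away from $\lf$ and with changes of level away from $\lf$.
\end{lemma}

\begin{proof}
Suppose that $\df$ is even; for odd $\df$, omit the variable $e$ below. By definition, $\Phi_U(\Pi_\df)$ is the space of \emph{bounded} functions $\psi(g,e)$ with values in $V(K_\lf)$ which are harmonic cocycles in $e$ and satisfy
$$\psi(\gamma gu,\gamma e)=u_\lf^{-1}\psi(g,e),\qquad\gamma\in D^\times,\ u\in\Uu.$$
The formula $\varphi(g)(e)=g_\lf\,\psi(g,e)$ identifies the functions with these properties, bounded or not, with $M^\df(U,K_\lf)$. It commutes with right translation by any element whose component at $\lf$ is trivial.

It remains to see that boundedness is automatic. If $\df\neq1$, the pairs $(g,e)$ form finitely many orbits under $D^\times\times\Uu$, and $U$ preserves $V(A_\lf)$. If $\df=1$, it suffices to consider $g\in\GL_2(\widehat A)$. By the proof of \eqref{halfline}, the values $\varphi(g)(e)$ are then, up to sign, sums of $\GL_2(A)$-translates of finitely many vectors. Such sums are bounded, since the absolute value is ultrametric.
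\end{proof}

In particular, for a level $U$ in $G^{\df\pf}$ we get $\Phi_U(\Pi_\df^I)\cong M^\df(UI,K_\lf)$, compatibly with $e_0$ and $e_1$. Hence also $\Phi_U(\Pi_\df^{J_i})\cong M^\df(UJ_i,K_\lf)$.

\subsection{Back to \texorpdfstring{$\CC_\infty$}{C}}

\begin{lemma}\label{descent}
Let $U$ be a level in $G^{\df\pf}$. Let $M(E)$ stand for $Q_\pf M^\df(UI,E)$ or for $N_\pf M^\df(UI,E)$, and set $M'(E):=M^{\df\pf}(U,E)$. Suppose that for infinitely many $\lf$ there is an isomorphism $M(K_\lf)\cong M'(K_\lf)$ commuting with the operators away from $\lf$. Then $M(\CC_\infty)\cong M'(\CC_\infty)$ as $\Hcal(U)$-modules.
\end{lemma}

\begin{proof}
Choose finitely many double cosets which span the image of $\Hcal(U)\otimes\CC_\infty$ in $\operatorname{End}(M(\CC_\infty)\oplus M'(\CC_\infty))$. They are operators away from $\lf$ for almost all $\lf$, hence for some $\lf$ as in the statement. Let $E$ be a common extension of $K_\lf$ and $\CC_\infty$ over $K$.

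Let $H$ be the space of linear maps $M(\CC_\infty)\to M'(\CC_\infty)$ commuting with the chosen operators, or equivalently with all of $\Hcal(U)$. By Lemma \ref{basic}, the space $H\otimes E$ contains an isomorphism. So the determinant is a non-zero polynomial function on $H$. As $\CC_\infty$ is infinite, $H$ contains an isomorphism.
\end{proof}

\section{Logarithmic differentials on modular curves}\label{curves}

\subsection{The curves and their reductions}\label{geometry}
Let $\df$ be even. To the small levels $U$ in $G^\df$, and to their conjugates, one attaches a tower of smooth projective curves $X_U$ over $K$ with an action of $G^\df$. These curves are in general not geometrically connected. For $\df=1$ they are the compactified Drinfeld modular curves \cite{Dr}, and we write $C$ for the reduced divisor of cusps. For $\df\neq1$ they are the moduli curves of $\mathcal{D}$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS}, taken modulo the shift of indices, and we set $C=0$.

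We use the following three known descriptions. All are compatible with the action of the adelic group away from $\df$ and from the place considered.\footnote{Conventions for this action differ in the literature by $h\mapsto{}^th^{-1}$, which is conjugate to $h\mapsto h/\det h$. The latter comes from the automorphism $\gamma\mapsto\gamma/\nr(\gamma)$ of the multiplicative group of any quaternion algebra, so the statements hold with either convention.}

\subsubsection{Uniformization at infinity}\label{atinfinity}
Over $\CC_\infty$, we have an isomorphism of rigid analytic curves
$$X_U\setminus C\cong D^\times\backslash\big(\Omega\times\Dh/\Uu\big).$$
See \cite{Dr} for $\df=1$, and \cite[\S4]{BS} in general.

\subsubsection{Uniformization at a prime dividing $\df$}\label{atramified}
Let $\pf\mid\df$ and $B:=D_{\df/\pf}$. Let $Z_U$ be the quotient of $\Bh$ by $U\times\GL_2(K_\pf)$ and by the units of the maximal orders at the primes dividing $\df/\pf$. By Hausberger's analogue of the \v{C}erednik--Drinfeld theorem \cite[\S8]{Ha}, we have over $\CC_\pf$
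$$X_U\cong B^\times\backslash\big(\Omega_\pf\times\ZZ\times Z_U\big),$$
where $B^\times$ acts on $\ZZ$ through the $\pf$-adic valuation of the reduced norm.

\subsubsection{Reduction at a prime not dividing $\df$}\label{atsplit}
Let $\pf\nmid\df$ and $B:=D_{\df\pf}$. Let $U$ be a principal level in $G^{\df\pf}$, and let $R$ be the completed strict henselization of $A_\pf$.
\begin{itemize}
\item[(a)] Over $R$, the curves $X_{UJ_0}$ and $X_{UJ_1}$ have smooth projective models, and $X_{UI}$ has a semistable projective model. The cusps extend to disjoint sections of the smooth locus. Away from them, the two projections $X_{UI}\to X_{UJ_i}$ extend to the models.
\item[(b)] The special fibre of $X_{UI}$ consists of two copies of that of $X_{UJ_0}$, cusps included. They cross transversally at the supersingular points, none of which is a cusp.
\item[(c)] Away from the cusps, $G^{\df\pf}$ acts on the tower of models by \'etale maps which respect the two copies. The set $\Sigma_U$ of nodes is identified equivariantly with $B^\times\backslash\Bh/\Uu$.
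\end{itemize}
For $\df=1$, see \cite{Dr,Ge1,Ge2,Le}. For $\df\neq1$, the smooth models and the supersingular set are described in \cite{LRS}, and the models with level at $\pf$ in \cite{Boy}. In both cases the two copies in (b) are the loci of the Frobenius isogeny and of the Verschiebung. By the Serre--Tate theorem of \cite{Boy}, the completed local rings depend only on a divisible $A_\pf$-module of dimension one and height two, so they are the same for $\df\neq1$ as for $\df=1$.

\subsection{Differentials fixed by the Cartier operator}
We keep $\df$ even, and set
$$H_U:=H^0(X_U,\Omega^1(C)),\qquad \chi(U):=\chi(X_U,\Omega^1(C)).$$
We fix embeddings of an algebraic closure $\overline K$ of $K$ in all the fields $\CC_v$.

\begin{proposition}\label{logarithmic}
Let $U$ be small, and let $v$ be any place of $K$. The differentials fixed by $\Car$ form an $\FF_p$-structure on $H_U\otimes\CC_v$, and they are identified with $\Pi_\df^U$, compatibly with the action of $G^\df$.
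\end{proposition}

\begin{proof}
By \S\ref{atinfinity}, the map $f\mapsto f\,dz$ identifies $S^\df_{2,1}(U)$ with $H_U\otimes\CC_\infty$. For $\df=1$, this uses the fact that $dz$ has a double pole in the local parameter at a cusp. By Lemma \ref{basic}, the residues along the edges then give an equivariant isomorphism
$$H_U\otimes\CC_\infty\cong\Pi_\df^U\otimes_{\FF_p}\CC_\infty.$$
By \eqref{cartier}, it transforms $\Car$ into the $p$-th root on the factor $\CC_\infty$. This proves the statement for $v=\infty$, and shows that $\Car$ is bijective.

A bijective $p^{-1}$-linear operator on a finite dimensional space over an algebraically closed field has a basis of fixed vectors. Choose such a basis of $H_U\otimes\overline K$. For every $v$, the fixed vectors in $H_U\otimes\CC_v$ are exactly its $\FF_p$-linear combinations. They are therefore independent of $v$.
\end{proof}

\begin{lemma}\label{dimension}
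Let $U$ be small, and suppose that $\df=1$ or $k\geq3$. Then $\dim M^\df(U,E)=(k-1)\chi(U)$.
\end{lemma}

\begin{proof}
If $\df\neq1$, then $\chi(U)$ is the sum of the numbers $g-1$ over the geometric components, and Lemma \ref{schottky} applies. If $\df=1$, every component has a cusp, so $\chi(U)=\dim H_U$. This gives the formula for $(k,m)=(2,1)$, and Lemma \ref{basic} gives it in general.
\end{proof}

\subsection{Residues at the supersingular points}
We begin with a form of Ihara's lemma.

\begin{lemma}\label{ihara}
If $\df$ is even and $\pf\nmid\df$, then $\Pi_\df^{J_0}\cap\Pi_\df^{J_1}=0$.
\end{lemma}

\begin{proof}
An element $\varphi$ of the intersection is invariant under the group generated by $J_0$ and $J_1$, which contains $\SL_2(K_\pf)$. Let $g\in\Dh$. The cocycle $\varphi(g)$ is then invariant under all elements of $D$ of reduced norm $1$ which lie in a certain compact open subgroup at the finite places other than $\pf$. By strong approximation \cite{Pr}, these elements are dense in $\SL_2(K_\infty)$. So $\varphi(g)$ is constant on the $q+1$ edges with any given origin. Since $q+1=1$ in $\FF_p$, harmonicity gives $\varphi(g)=0$.
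\end{proof}

\begin{proposition}\label{supersingular}
Let $\df$ be even and $\pf\nmid\df$. There is an exact sequence of representations of $G^{\df\pf}$
\begin{equation}\label{sequence}
0\longrightarrow\Pi_\df^{J_0}\oplus\Pi_\df^{J_1}\longrightarrow\Pi_\df^{I}\overset{\rho}{\longrightarrow}\Pi_{\df\pf}.
\end{equation}
Moreover, for every principal level $U$ in $G^{\df\pf}$,
\begin{equation}\label{euler}
\chi(UI)=2\chi(UJ_0)+\#\Sigma_U.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be principal. We write $\mathcal{X}$ for the semistable model of $X_{UI}$ over $R$, and $\omega_{\mathcal{X}}$ for its relative dualizing sheaf. The formal fibre of each node is an open annulus, which we orient by the branch lying on the first of the two copies in \S\ref{atsplit}(b). The residues along these annuli define a linear map
$$r:H_{UI}\otimes\CC_\pf\longrightarrow\Fun(\Sigma_U,\CC_\pf).$$
By \eqref{cartier}, it takes the differentials fixed by $\Car$ to $\FF_p$-valued functions. By Proposition \ref{logarithmic} and \S\ref{atsplit}(c), it thus induces a map $\rho:\Pi_\df^{UI}\to\Pi_{\df\pf}^U$. The \'etale maps in (c) induce isomorphisms of oriented annuli. Hence $\rho$ is compatible with changes of $U$, and in the limit it is $G^{\df\pf}$-equivariant.

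An element of $\Pi_\df^{UJ_i}$ is the pull-back of a differential on $X_{UJ_i}$ which is regular outside the cusps. By (a), each of our annuli maps into a residue disc of $X_{UJ_i}$ containing no cusp. By \eqref{disc}, $\rho$ vanishes on $\Pi_\df^{UJ_i}$. Together with Lemma \ref{ihara}, this gives a subspace
$$\Pi_\df^{UJ_0}\oplus\Pi_\df^{UJ_1}\subset\ker\rho$$
of dimension $2h$, where $h:=\dim H_{UJ_0}$. As $\Pi_\df^{UI}$ is an $\FF_p$-structure on the source of $r$, exactness will follow once we show that $\dim\ker r\leq2h$.

The completed local ring at a node has the form $R[[x,y]]/(xy-\varpi)$, with $\varpi$ in the maximal ideal of $R$. There, a section of $\omega_{\mathcal{X}}$ is written $F(x,y)\,dx/x$. Its residue along the annulus lies in $R$, and it reduces to the residue of the reduced section on the branch $y=0$. In particular, $r$ is defined over the fraction field of $R$.

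Let $\Lambda$ be the kernel of $r$ on the lattice $H^0(\mathcal{X},\omega_{\mathcal{X}}(C))$. It is saturated, so its reduction injects into the sections of $\omega_{\mathcal{X}}(C)$ on the special fibre, and the image has zero residue at every node. By (b), a section with this property is a pair of sections of $\Omega^1(C)$ on the special fibre of $X_{UJ_0}$. By (a), such pairs form a space of dimension $2h$. Thus $\dim\ker r=\operatorname{rank}\Lambda\leq2h$, and \eqref{sequence} follows on passing to the limit over $U$.

Finally, on the special fibre, $\omega_{\mathcal{X}}(C)$ is an extension of a sheaf of length $\#\Sigma_U$ by the direct image of $\Omega^1(C)$ from the normalization. Since Euler characteristics are constant in flat families, this gives \eqref{euler}.
\end{proof}

\subsection{Residues at a ramified prime}

\begin{proposition}\label{ramified}
Let $\df$ be odd and $\pf\nmid\df$.

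1. We have $\Pi_{\df\pf}\cong N_\pf(\Pi_\df^I)$ as representations of $G^{\df\pf}$.

2. If $k\geq3$ and $U$ is a principal level in $G^{\df\pf}$, then the map
$$(e_0,e_1):M^\df(UI,E)\longrightarrow M^\df(UJ_0,E)\oplus M^\df(UJ_1,E)$$
is surjective.
\end{proposition}

\begin{proof}
We apply \S\ref{atramified} to the even polynomial $\df\pf$, so that $B=D_\df$. Let $U$ be principal. The group $B^\times$ has finitely many orbits on $\ZZ\times Z_U$. As in \S\ref{levels}, the stabilizers consist of elements of reduced norm $1$ and are torsion-free. They satisfy the hypotheses of Lemma \ref{schottky} at the place $\pf$.

That lemma, in weight two, identifies $H_U\otimes\CC_\pf$ with the $B^\times$-invariant $\CC_\pf$-valued harmonic cocycles on the forest
$$\mathcal{G}:=\Tcal_\pf\times\ZZ\times Z_U.$$
By \eqref{cartier} and Proposition \ref{logarithmic}, the subspace $\Pi_{\df\pf}^U$ corresponds to the $\FF_p$-valued cocycles. These identifications commute with the action of $G^{\df\pf}$.

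The group $\GL_2(K_\pf)$ acts transitively on the unoriented edges of $\Tcal_\pf\times\ZZ$, with stabilizer $I$. It has two orbits on the vertices, distinguished by the parity of the sum of the integer and the type of the vertex, with stabilizers $J_0$ and $J_1$. Every edge joins the two orbits, and we orient it from the first to the second. So $\mathcal{G}$ has the edge set $\Bh/\underline{UI}$, and the origin and end of an edge are its images in $\Bh/\underline{UJ_0}$ and $\Bh/\underline{UJ_1}$.

In these terms, summation over the edges with a given origin is the map $(e_0,-e_1)$. Its kernel on the invariant $\FF_p$-valued functions is $N_\pf(\Pi_\df^{UI})$, which proves 1. Assertion 2 for $E=\CC_\pf$ is part 2 of Lemma \ref{schottky}, and it follows for every $E$ by Lemma \ref{basic}.
\end{proof}

\section{The correspondence}\label{correspondence}

\subsection{Adding one prime to the discriminant}

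\begin{theorem}\label{eventoodd}
Let $\df$ be even, let $\pf\nmid\df$, and let $U$ be a level in $G^{\df\pf}$. Suppose that $k\geq3$ or $\df=1$. Then there is an exact sequence of $\Hcal(U)$-modules
$$0\longrightarrow S^\df_{k,m}(UJ_0)\oplus S^\df_{k,m}(UJ_1)\longrightarrow S^\df_{k,m}(UI)\longrightarrow S^{\df\pf}_{k,m}(U)\longrightarrow0,$$
whose first map is the sum of the inclusions. In particular, $S^{\df\pf}_{k,m}(U)\cong Q_\pf S^\df_{k,m}(UI)$.
\end{theorem}

\begin{proof}
Choose a principal level $U'=U(\nf)\subset U$, and let $\lf$ be any prime not dividing $\df\pf\nf$. We apply the left exact functor $\Phi_{U'}$ to \eqref{sequence}. By Lemma \ref{recover}, we obtain an exact sequence
$$0\to M^\df(U'J_0,K_\lf)\oplus M^\df(U'J_1,K_\lf)\to M^\df(U'I,K_\lf)\to M^{\df\pf}(U',K_\lf).$$
By Lemma \ref{dimension} and \eqref{euler}, the image of the last map has dimension
$$(k-1)\big(\chi(U'I)-2\chi(U'J_0)\big)=(k-1)\,\#\Sigma_{U'}.$$
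This is also the dimension of $M^{\df\pf}(U',K_\lf)$, because the groups $\Gamma_g$ for $D_{\df\pf}$ are trivial at level $U'$. So the last map is surjective.

The group $U/U'$ is represented by elements which are trivial at $\lf$, so it acts on the sequence. The last term is projective by Lemma \ref{basic}. The sequence therefore splits over $K_\lf[U/U']$, and it remains short exact on taking invariants. The sequence of invariants is the image of \eqref{sequence} under $\Phi_U$, so its maps commute with the operators of $\Hcal(U)$ away from $\lf$.

This gives $Q_\pf M^\df(UI,K_\lf)\cong M^{\df\pf}(U,K_\lf)$. It also shows that the sum of the two old subspaces is direct, a property which does not depend on the field of coefficients. Lemmas \ref{descent} and \ref{basic} complete the proof.
\end{proof}

\begin{theorem}\label{oddtoeven}
Let $\df$ be odd, let $\pf\nmid\df$, and let $U$ be a level in $G^{\df\pf}$. For all $k\geq2$ we have $S^{\df\pf}_{k,m}(U)\cong N_\pf S^\df_{k,m}(UI)$ as $\Hcal(U)$-modules. For $k\geq3$, there is an exact sequence
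$$0\longrightarrow S^{\df\pf}_{k,m}(U)\longrightarrow S^\df_{k,m}(UI)\xrightarrow{(e_0,e_1)}S^\df_{k,m}(UJ_0)\oplus S^\df_{k,m}(UJ_1)\longrightarrow0.$$
\end{theorem}

\begin{proof}
Being left exact, $\Phi_U$ commutes with $N_\pf$. Proposition \ref{ramified} and Lemma \ref{recover} thus give $M^{\df\pf}(U,K_\lf)\cong N_\pf M^\df(UI,K_\lf)$ for almost all $\lf$, compatibly with the operators away from $\lf$. The first assertion follows from Lemmas \ref{descent} and \ref{basic}.

Let $k\geq3$, and let $U'\subset U$ be principal. By Proposition \ref{ramified}, the map $(e_0,e_1)$ is surjective at level $U'$. Its target is a projective $\CC_\infty[U/U']$-module by Lemma \ref{basic}, so it is also surjective on the $U/U'$-invariants.
\end{proof}

\subsection{Arbitrary discriminants}
For a level $U$ in $G^\df$ and a monic divisor $\ef$ of $\df$, we set
$$U[\ef]:=U\times\prod_{\pf\mid\ef}I_\pf\times\prod_{\pf\mid(\df/\ef)}\GL_2(A_\pf)\subset\GL_2(\widehat A).$$

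\begin{theorem}\label{main}
Let $\df=\pf_1\cdots\pf_s$ be a product of distinct primes, taken in any order, and let $U$ be a level in $G^\df$. Suppose that $k\geq3$, or that $k=2$ and $s\leq2$. Then there is an isomorphism of $\Hcal(U)$-modules
$$S^\df_{k,m}(U)\cong F_s\cdots F_2F_1\,S^1_{k,m}(U[\df]),$$
where $F_j=Q_{\pf_j}$ for odd $j$ and $F_j=N_{\pf_j}$ for even $j$.
\end{theorem}

\begin{proof}
Set $\df_j:=\pf_1\cdots\pf_j$ and $U_j:=U\times\prod_{i>j}I_{\pf_i}$, so that $U_0=U[\df]$ and $U_s=U$. Theorem \ref{eventoodd} for odd $j$, and Theorem \ref{oddtoeven} for even $j$, give
$$S^{\df_j}_{k,m}(U_j)\cong F_j\,S^{\df_{j-1}}_{k,m}(U_{j-1})$$
as $\Hcal(U_j)$-modules. The algebra $\Hcal(U_j)$ contains $\Hcal(U)$ and the trace maps at all $\pf_i$ with $i>j$. We may therefore apply $F_{j+1},\dots,F_s$ to this isomorphism. Composing the results for $j=1,\dots,s$ proves the theorem.
\end{proof}

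In particular, the Hecke algebras acting on the two sides are the same, nilpotent elements included, and the isomorphism class of the right-hand side does not depend on the order of the primes.

\begin{corollary}\label{charpoly}
Let $k\geq3$, and let $s(\ef)$ denote the number of prime factors of $\ef$. For all $T\in\Hcal(U)\otimes\CC_\infty$,
$$\det\big(X-T\mid S^\df_{k,m}(U)\big)=\prod_{\ef\mid\df}\det\big(X-T\mid S^1_{k,m}(U[\ef])\big)^{(-2)^{s(\df/\ef)}}.$$
\end{corollary}

\begin{proof}
The exact sequences of Theorems \ref{eventoodd} and \ref{oddtoeven} both give
$$[S^{\ef\pf}_{k,m}(U')]=[S^{\ef}_{k,m}(U'I)]-2\,[S^{\ef}_{k,m}(U'J_0)]$$
in the Grothendieck group of finite dimensional $\Hcal(U')$-modules, for all squarefree $\ef\pf$ and all levels $U'$ in $G^{\ef\pf}$. We apply this to the primes dividing $\df$, one at a time.
\end{proof}

\begin{remark}\label{alternation}
One cannot replace $N_{\pf_2}$ by $Q_{\pf_2}$ in Theorem \ref{main}. Take $k=2p^j$ and $m=p^j$, with $j\geq1$. The ideal $(X^{p^j},Y^{p^j})$ is stable under $\GL_2$, so the coefficient of $(XY)^{p^j-1}$ is a vector of $V$ fixed by $\GL_2$. The constant map with this value belongs to $M:=S^{\pf_1}_{k,m}(UI_{\pf_2})$, and it lies in $e_0M\cap e_1M$. Hence
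$$\dim Q_{\pf_2}M>\dim M-2\dim e_0M=\dim S^{\pf_1\pf_2}_{k,m}(U).$$
In these weights, the quotient of $S^1_{k,m}(U[\pf_1\pf_2])$ by all the old forms is too large.
\end{remark}

\begin{remark}
The restriction on the weight in Theorem \ref{eventoodd} is also necessary. Let $k=2$, let $\df\neq1$ be even, and let $U$ be principal. Then $\dim S^\df_{2,m}(UJ_0)=\chi(UJ_0)+n$ and $\dim S^\df_{2,m}(UI)=\chi(UI)+n$, where $n$ is the common number of geometric components. By Lemma \ref{ihara} and \eqref{euler}, the dimension of the new quotient is $n$ less than that of $S^{\df\pf}_{2,m}(U)$. As in the classical weight two case, the defect is the dimension of the space of forms which factor through the reduced norm.
\end{remark}

\subsection{A Petersson product on new forms}
Forms on a definite algebra can be paired by a finite sum. Theorem \ref{eventoodd} transports this pairing to Drinfeld cusp forms.

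\begin{corollary}\label{petersson}
Suppose that $k-1=bp^j$ with $1\leq b<p$ and $j\geq0$, and let $\pf\nmid\nf$. Then $Q_\pf S_{k,m}(\Gamma_0(\nf\pf))$ carries a non-degenerate bilinear form for which all the operators $T_\lf$ with $\lf\nmid\nf\pf$ are self-adjoint.
\end{corollary}

\begin{proof}
By Theorem \ref{eventoodd}, we may work with $S^\pf_{k,m}(U)$, where $U=U_0(\nf)$. Set $w:=k-2m$. A scalar $a$ acts on $V$ by $a^w$, so the space is zero unless $q-1$ divides $w$, which we assume. The formula
$$(v,v'):=(v\otimes v')\big((XY'-X'Y)^{k-2}\big)$$
defines a bilinear form on $V(\CC_\infty)$ with $(\gamma v,\gamma v')=\det(\gamma)^w(v,v')$. It is non-degenerate, since by Lucas' theorem $p$ divides none of the $\binom{k-2}{i}$.

For $g\in\Dh$, let $\nu(g)\in K^\times$ be the monic generator of the fractional ideal defined by $\nr(g)$. We set
$$\langle\varphi,\psi\rangle:=\sum_{g\in D^\times\backslash\Dh/\Uu}\frac{\nu(g)^{-w}}{|\Gamma_g|}\,\big(\varphi(g),\psi(g)\big).$$
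Each term depends only on the double coset. The group $\Gamma_g$ has order prime to $p$ and preserves the form on $V(\CC_\infty)$, so that form remains non-degenerate on the $\Gamma_g$-invariants. Hence $\langle\cdot,\cdot\rangle$ is non-degenerate.

The quantity $\langle[UhU]\varphi,\psi\rangle$ is the analogous sum at level $U\cap hUh^{-1}$, with $\varphi(gh)$ in place of $\varphi(g)$. The substitution $g\mapsto gh^{-1}$ shows that the adjoint of $[UhU]$ is $\nu(h)^w[Uh^{-1}U]$. For $h=\operatorname{diag}(\lf,1)$, the double coset $Uh^{-1}U$ is the product of $UhU$ and the central element $\lf^{-1}\in K_\lf^\times$, which acts by $\lf^{-w}$. So $T_\lf$ is its own adjoint.
\end{proof}

\subsection{An example}
Let $\pf=\theta$. A maximal order of $D_\theta$ is the twisted polynomial ring $\FF_{q^2}\{\tau\}$, with $\tau\alpha=\alpha^q\tau$ and $\tau^2=\theta$. It is Euclidean, and its unit group is $\FF_{q^2}^\times$. Theorem \ref{eventoodd} therefore gives, in every weight,
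$$Q_\theta S_{k,m}(\Gamma_0(\theta))\cong V(\CC_\infty)^{\FF_{q^2}^\times},$$
where $\alpha\in\FF_{q^2}^\times$ acts as $\operatorname{diag}(\alpha,\alpha^q)$. For $a\in\FF_q^\times$, the operator $T_{\theta-a}$ becomes the sum of the actions of the $q+1$ matrices
$$\begin{pmatrix}\alpha&\theta\\1&\alpha^q\end{pmatrix},\qquad\alpha^{q+1}=a.$$
For $(k,m)=(4,2)$, the invariants are spanned by the coefficient of $XY$, and $T_{\theta-a}$ acts by $(a+\theta)/(a-\theta)$. In Goss' normalization, the eigenvalue is $a^2-\theta^2$.

\end{document}
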